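# Prewhitening in independent component analysis with several heavy-tailed sources: A sharp consistency threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Independent component analysis usually starts by whitening the data with the sample covariance matrix, even when some sources have infinite variance. We determine when the prewhitened characteristic-function estimator of Chen and Bickel is consistent in the presence of several such sources. For symmetric sources with regularly varying tails, it is consistent in every dimension if all tail indices exceed $4/(1+2\sqrt2)\approx1.045$, and this constant cannot be lowered. The estimator also fails for a mixture of two Cauchy and two uniform sources. Rescaling the components by a robust scale restores consistency without any moment condition.

## 1. Introduction

In independent component analysis (ICA) one observes independent copies $X_1,\dots,X_n$ of $X=AS$, where $A$ is an unknown invertible $m\times m$ matrix and the sources $S_1,\dots,S_m$ are independent. One looks for a matrix $W$, with rows $w_k$, that makes the coordinates of $WX$ independent. Let $\hat\varphi_X$ be the empirical characteristic function and $\lambda$ the standard Gaussian measure. A natural measure of dependence is

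$$
\rho_n(W)=\int_{\mathbb R^m}\Big|\hat\varphi_X(W^{T}t)-\prod_{k=1}^m\hat\varphi_X(t_kw_k)\Big|^2\lambda(dt).\tag{1.1}
$$

This statistic was studied by Kankainen (1995) and brought to ICA by Eriksson and Koivunen (2003). It is also the Gaussian-kernel statistic for joint independence of Pfister et al. (2018). Following Comon (1994), the search is usually restricted to matrices for which the sample covariance of the $WX_i$ is the identity. This is called prewhitening.

The usual justification of prewhitening requires finite variances. Chen and Bickel (2005) showed that, even without them, the constraint leaves room for a matrix close to the true one. They also obtained consistency of the constrained minimizer of (1.1) in some special configurations with infinite variances. To our knowledge, consistency has remained open for mixtures in which several infinite-variance sources occur together with finite-variance ones.

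Other work on heavy tails concerns different procedures. Oja, Sirkiä and Eriksson (2006) use general scatter matrices, and Samworth and Yuan (2012) use log-concave likelihood. Anderson et al. (2015) replace the covariance matrix by the centroid body. Davis and Fernandes treat an infinite-variance source by distance covariance.

In this paper we show that the estimator is not consistent in general, and we locate the transition. For symmetric sources with finite means, two of which have finite variance and infinite support, we find the region of tail indices where consistency holds, up to its boundary. The failure has a simple cause. A chance dependence among the light-tailed components can be partly cancelled in (1.1) by mixing the heavy-tailed ones.

Section 2 fixes terminology and Section 3 defines the estimators. Upper bounds are stated in Section 4 and matching lower bounds in Section 5. Section 6 treats a robust modification, and Section 7 concludes. All proofs are in the Appendix.

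## 2. Preliminaries

### 2.1. Consistency

The sources are identifiable only up to order and scale. Accordingly, an estimator $W_n$ is *consistent* if the matrix $W_nA$, with its rows normalized to unit length, approaches the set of signed permutation matrices in probability.

### 2.2. Scale functionals

A scale functional $\sigma_R$ assigns a nonnegative number to each law on $\mathbb R$, with $\sigma_R(aY+b)=|a|\sigma_R(Y)$. We will need one that is weakly continuous and positive at atomless laws. An example, with $Y'$ an independent copy of $Y$, is

$$
\sigma_R(Y)=\inf\Big\{s>0:\ E\frac{(Y-Y')^2}{s^2+(Y-Y')^2}\le\frac12\Big\}.
$$

Its continuity follows because the expectation is weakly continuous in the law of $Y$, and strictly decreasing in $s$ unless it vanishes.

## 3. The estimators

Let $\hat\Sigma$ be the sample covariance matrix and $\mathcal W_n=\{W:W\hat\Sigma W^T=I\}$. The prewhitened estimator is

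$$
\hat W=\mathop{\arg\min}_{W\in\mathcal W_n}\rho_n(W).\tag{3.1}
$$

Let $s_n(w)$ be $\sigma_R$ evaluated at the empirical law of $w^TX_1,\dots,w^TX_n$. The robustly standardized estimator is

$$
\tilde W=\mathop{\arg\min}_{W\in\mathcal W_n}\rho_n\big(\operatorname{diag}(s_n(w_1),\dots,s_n(w_m))^{-1}W\big).\tag{3.2}
$$

Any measurable choice of global minimizer is allowed. Under our assumptions the minimizers exist with probability tending to one.

## 4. Consistency results

We use the following assumptions.

- **(A0)** The sources are independent and nondegenerate, and at most one is Gaussian.
- **(A1)** Each source is light or heavy. A *light* source has finite variance, and we put $\alpha_j=2$. For a *heavy* source, $P(|S_j|>x)$ is regularly varying with index $-\alpha_j$, where $1<\alpha_j<2$.
- **(A2)** Each source is symmetric about some point.
- **(A3)** At least two sources have finite variance and infinite support.

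Put $\hat B=\hat WA$. We give the label $k$ to the row in which the $k$th column of $\hat B$ has its largest absolute entry, and set

$$
\ell_{kj}=|\hat B_{kj}/\hat B_{kk}|,\qquad j\ne k.
$$

This measures how much of source $j$ leaks into the estimate of source $k$. If every $\ell_{kj}$ tends to zero in probability, then $\hat W$ is consistent.

**Theorem 4.1.** *Under* (A0) *and* (A1)*, the labels fall on distinct rows with probability tending to one. For all $j\neq k$ and $\eta>0$,*

$$
\ell_{kj}=O_P\big(n^{1/\alpha_k-1/\alpha_j-(\alpha_j-1)/2+\eta}\big).
$$

*In particular, $\hat W$ is consistent if every $\alpha_j$ exceeds $2/(2\sqrt2-1)\approx1.094$.*

Under symmetry the exponent improves. Define

$$
\beta(\alpha)=\begin{cases}\dfrac{\alpha-1}{4-2\alpha},&1<\alpha\le\sqrt2,\\[2mm] \dfrac{\alpha}{4},&\sqrt2\le\alpha\le2.\end{cases}
$$

This function is increasing and equals the smaller of the two expressions. It exceeds $(\alpha-1)/2$ on $(1,2)$.

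**Theorem 4.2.** *Under* (A0)–(A2)*, for all $j\ne k$ and $\eta>0$,*

$$
\ell_{kj}=O_P\big(n^{1/\alpha_k-1/\alpha_j-\beta(\alpha_j)+\eta}\big).
$$

## 5. Sharpness and failure of consistency

**Theorem 5.1.** *Assume* (A0)–(A3)*, and let $\alpha_k<\alpha_j\le\sqrt2$. For every $\eta>0$,*

$$
\liminf_{n\to\infty}P\big(\ell_{kj}>n^{1/\alpha_k-1/\alpha_j-\beta(\alpha_j)-\eta}\big)\ge\tfrac12 .
$$

**Corollary 5.1.** *Assume* (A0)–(A2)*, and put*

$$
\Theta=\max_{j\ne k}\Big\{\frac1{\alpha_k}-\frac1{\alpha_j}-\beta(\alpha_j)\Big\},\qquad \alpha_*=\frac4{1+2\sqrt2}.
$$

(a) *If $\Theta<0$, then $\hat W$ is consistent. This holds whenever all $\alpha_j>\alpha_*$.*

(b) *If $\Theta>0$ and* (A3) *holds, then $\hat W$ is not consistent.*

(c) *For every $m\ge4$ and $\alpha\in(1,\alpha_*)$, there is a model with $\min_j\alpha_j=\alpha$ in which $\hat W$ is not consistent.*

For example, take a normal source, a uniform source and two Student sources. The estimator is inconsistent when the degrees of freedom are $1.02$ and $1.2$. It is consistent when both are $1.02$, so making a tail lighter can destroy consistency.

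Without finite means, equal tail indices no longer help. The next result includes the Cauchy case.

**Theorem 5.2.** *Assume* (A0)*,* (A2) *and* (A3)*. Suppose that two sources are symmetric $\alpha$-stable with the same $\alpha\in(0,1]$ and that the others have finite variance. Then $\hat W$ is not consistent.*

## 6. Consistency under robust standardization

The sample standard deviation of a heavy source diverges, so whitening shrinks most of its observations to a point. A robust scale prevents this.

**Theorem 6.1.** *Assume* (A0) *and that the sources are atomless. Let $\sigma_R$ be weakly continuous and positive at atomless laws. Then $\tilde W$ is consistent.*

## 7. Concluding remarks

Prewhitening by the sample covariance tolerates any number of infinite-variance sources with regularly varying tails, provided their indices are slightly above one. Finite means are not enough. For symmetric sources, the smallest threshold valid in all dimensions is $\alpha_*$.

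We have not decided the boundary $\Theta=0$, or the case $\Theta>0$ without (A3). Without symmetry, our results place the threshold between $\alpha_*$ and $2/(2\sqrt2-1)$. For atomless sources, the estimator (3.2) avoids all these distinctions.

## Appendix

### A.1. Notation

Both $\hat\Sigma$ and $\rho_n$ are translation invariant. We therefore center each source at its mean or its center of symmetry.

For a light source, let $a_j$ be its standard deviation and $p_j=1$. For a heavy source, choose $b_j$ with $nP(|S_j|>b_j)\to1$, and put $a_j=b_j/\sqrt n$ and $p_j=P(|S_j|>a_j)$. In both cases set $v_j=n^{\alpha_j/2-1}$. Then

$$
a_j=n^{1/\alpha_j-1/2+o(1)},\qquad p_j=v_jn^{o(1)}.
$$

We use three standard facts about a heavy source; see Feller (1971), Bingham, Goldie and Teugels (1987) and Pitman (1968).

- **(F1)** The sum of squares of $n$ copies of $S_j$, divided by $b_j^2$, converges in law to a strictly positive variable.
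- **(F2)** As $x\to\infty$, $E[S_j^2;|S_j|\le x]=O(x^2P(|S_j|>x))$ and $E[|S_j|;|S_j|>x]=O(xP(|S_j|>x))$.
- **(F3)** As $h\to0$, $1-E\cos(hS_j)\sim c_jP(|S_j|>1/|h|)$ for some $c_j>0$.

Put $Z_j=S_j/a_j$, with characteristic function $\varphi_j$. Let $\varphi(u)=\prod_j\varphi_j(u_j)$, let $\hat\varphi$ be the empirical characteristic function of $Z$, and let $g=\hat\varphi-\varphi$. For a matrix $N$ with rows $\nu_k$, define

$$
\Delta(N)(t)=\varphi(N^Tt)-\prod_k\varphi(t_k\nu_k),
$$

and define $\hat\Delta(N)$ in the same way from $\hat\varphi$. Norms and inner products of functions are those of $L^2(\lambda)$. If $N=WA\operatorname{diag}(a_j)$, then $\rho_n(W)=\|\hat\Delta(N)\|^2$. We call $N$ *admissible* when $W\in\mathcal W_n$, and write $\hat N$ for the matrix corresponding to $\hat W$.

The sample covariance of $Z$ is $TRT$, where $T=\operatorname{diag}(\tau_j)$ and $R$ is the sample correlation matrix. For light sources $\tau_j\to1$. For heavy ones, $\tau_j$ and $1/\tau_j$ are $O_P(1)$ by (F1). Under a uniformly random pairing of two nonconstant samples, the squared correlation has mean $1/(n-1)$. Hence $R=I+O_P(n^{-1/2})$, with no moment assumption. Every admissible $N$ therefore satisfies

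$$
N^TN=T^{-1}R^{-1}T^{-1}=T^{-2}+O_P(n^{-1/2}).\tag{A.1}
$$

We work on the event that all admissible matrices and their inverses have norm at most $K$. Its probability is asymptotically as close to one as we wish when $K$ is large. Constants $c,C>0$ may depend on $K$.

We write $\xi\prec x$, or $\xi=O_\prec(x)$, if $P(|\xi|>n^\epsilon x)\to0$ for every $\epsilon>0$. For functions of $t$ the bound is meant uniformly over $\max_l|t_l|\le\log n$. Such bounds pass to integrals against $\lambda$. Indeed, with probability tending to one all our functions are bounded by a polynomial in $n$ and $|t|$, and the omitted region contributes less than any power of $n$. The letter $\gamma$ denotes a positive exponent that may decrease from line to line.

### A.2. Four lemmas

**Lemma A.1.** *Under* (A1)*, uniformly in $n^{-1}\le h\le n$,*

$$
\sup_{|u-u'|\le h}|\varphi_j'(u)-\varphi_j'(u')|\prec v_jh^{\alpha_j-1}.
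$$

*Consequently $\varphi_j'(u)\prec v_jh^{\alpha_j-1}$ and $1-\varphi_j(u)\prec v_jh^{\alpha_j}$ for $|u|\le h$.*

*Proof.* For $1\le p\le2$, the difference is at most $E|Z_j|\min(2,h|Z_j|)\le2h^{p-1}a_j^{-p}E|S_j|^p$. Take $p=2$ for a light source and $p$ slightly below $\alpha_j$ for a heavy one. The consequences follow from $\varphi_j'(0)=0$. ∎

**Lemma A.2.** *Assume* (A1)*.*

(a) *Uniformly in $|u|,|u'|\le\log^2n$,*

$$
g(u)-g(u')\prec\sqrt{\{1-\operatorname{Re}\varphi(u-u')\}/n}+1/n.
$$

*In particular, $g\prec n^{-1/2}$, and $\hat\Delta(N)-\Delta(N)\prec n^{-1/2}$ uniformly in $\|N\|\le K$.*

(b) *Let $N,N'$ be random matrices of norm at most $K$. If $1-\operatorname{Re}\varphi((N-N')^Tt)\prec w$ with $w\ge1/n$, then*

$$
(\hat\Delta-\Delta)(N)-(\hat\Delta-\Delta)(N')\prec\sqrt{w/n}.
$$

(c) *Uniformly in $|u|\le\log^2n$, $\nabla g(u)\prec n^{-1/2}$.*

*Proof.* With probability tending to one, all observed $|Z_j|$ are at most $\sqrt n\log n$. Then $\hat\varphi$ and $\nabla\hat\varphi$ have Lipschitz constants polynomial in $n$, while $\varphi$ and $\nabla\varphi$ are uniformly Hölder continuous. It therefore suffices to consider a grid of polynomial size.

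The variable $e^{iu^TZ}-e^{iu'^TZ}$ is bounded and has second absolute moment $2\{1-\operatorname{Re}\varphi(u-u')\}$. Bernstein's inequality and a union bound give (a).

For (b), expand $\prod_k(\varphi+g)(t_k\nu_k)-\prod_k\varphi(t_k\nu_k)$. Each term contains a factor $g\prec n^{-1/2}$. When $N$ is replaced by $N'$, each value of $g$ changes by $O_\prec(\sqrt{w/n})$. Each value of $\varphi$ changes by $O_\prec(\sqrt w)$, because $|\varphi(u)-\varphi(u')|^2\le2\{1-\operatorname{Re}\varphi(u-u')\}$.

For (c), truncate $Z_je^{iu^TZ}$ at $|Z_j|\le\sqrt n\log n$. By (F2), or by finite variance, the truncated variance is $O(\log^2n)$ and the truncation bias is $O(n^{-1/2})$. Apply Bernstein's inequality again. ∎

The next lemma is a quantitative form of the finite-difference proof of the Darmois–Skitovich theorem; see Kagan, Linnik and Rao (1973).

**Lemma A.3.** *Assume* (A0) *and* (A1)*. Uniformly over $\|N\|,\|N^{-1}\|\le K$, the second largest absolute entry of column $j$ is $O_\prec(\|\Delta(N)\|/v_j)$.*

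*Proof.* Choose $t_0>0$, independent of $n$, such that all $|\varphi_j|\ge1/2$ on $[-Kt_0,Kt_0]$. Put $\psi_j=-\log|\varphi_j|$. For $|t|\le t_0$ we have $|\Delta(N)(t)|\ge c|G(t)|$, where

$$
G(t)=\sum_j\psi_j((N^Tt)_j)-\sum_{k,j}\psi_j(N_{kj}t_k).
$$

Suppose $S_j$ is not Gaussian. Then $\psi_j/p_j$ converges uniformly on $[-Kt_0,Kt_0]$ to a function $\psi$ that is not a quadratic polynomial on any neighborhood of zero. For a heavy source, $\psi(u)=c_j|u|^{\alpha_j}$. This follows from (F3), Lemma A.1 and the identity $1-|\varphi_j|^2=2(1-\operatorname{Re}\varphi_j)-|1-\varphi_j|^2$. For a light source $\psi=\psi_j$. If it were quadratic near zero, the symmetrization of $S_j$ would be Gaussian, and so would $S_j$ by Cramér's theorem.

Write $\delta_hf=f(\cdot+h)-f$, and let $\mathbf e_k$ be the coordinate vectors. Take $h=(N^T)^{-1}\mathbf e_j$ and $k\ne k'$, and put $x=N_{kj}$, $y=N_{k'j}$. For small $s$ and $|t|\le t_0/2$,

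$$
\delta_{sh}\delta_{s\mathbf e_k}\delta_{s\mathbf e_{k'}}G(t)=(\delta_s\delta_{sx}\delta_{sy}\psi_j)((N^Tt)_j).
$$

Hence $\int_I|\delta_s\delta_{sx}\delta_{sy}\psi_j|\le C\|\Delta(N)\|$, where $I=(-t_0/(4K),t_0/(4K))$.

Choose $\chi\in C_c^\infty(I)$ with $\int\chi'''\psi\ne0$. With $U_1,U_2,U_3$ independent and uniform on $[0,1]$,

$$
\int\chi\,\delta_s\delta_{sx}\delta_{sy}\psi_j=-s^3xy\int\psi_j(u)\,E\chi'''\big(u-s(U_1+xU_2+yU_3)\big)\,du.
$$

For a small fixed $s$ and large $n$, this has modulus at least $cp_j|xy|$, uniformly in $|x|,|y|\le K$. The largest absolute entry of the column is at least $1/(K\sqrt m)$, so the claim follows.

If $S_j$ is Gaussian, then $\psi_j(u)=u^2/2$. By Lemma A.1,

$$
\delta_{s\mathbf e_k}\delta_{s\mathbf e_{k'}}G=s^2N_{kj}N_{k'j}+\sum_{l\ne j}O_\prec\big(v_l\min(|N_{kl}|,|N_{k'l}|)\big).
$$

The sum is $O_\prec(\|\Delta(N)\|)$ by the first case. Integrating over $|t|\le t_0/2$ finishes the proof. ∎

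Let $L$ index the finite-variance sources and $H$ the others.

**Lemma A.4.** *Assume* (A0)*,* (A2) *and* (A3)*. Let $s_l\to1$ in probability for $l\in L$. Let $N^\circ$ be diagonal, with entries $s_l$ on $L$ and $0$ on $H$. Put*

$$
\Phi_L(t)=\prod_{l\in L}\varphi_l(s_lt_l),\qquad\kappa_n=\langle\hat\Delta(N^\circ),\Phi_L\rangle.
$$

*Then $\kappa_n$ is real, and $\sqrt n\,\kappa_n$ converges to a centered normal law with positive variance.*

*Proof.* Let $f_l(z;s)=E\exp\{-s^2(z+Z_l)^2/2\}$, and let $\hat E$ denote the sample mean. Integration in $t$ gives

$$
\kappa_n=\hat E\prod_{l\in L}f_l(Z_l;s_l)-\prod_{l\in L}\hat Ef_l(Z_l;s_l).
$$

These functions are bounded and uniformly Lipschitz in $s\in[1/2,2]$, so they and their products form Donsker classes (van der Vaart, 1998, Example 19.7). By asymptotic equicontinuity and the delta method, the limit is centered normal with variance

$$
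\sum_{J\subset L,\ |J|\ge2}\ \prod_{l\in J}\operatorname{var}f_l(Z_l;1)\prod_{l\in L\setminus J}\{Ef_l(Z_l;1)\}^2.
$$

The function $f_l(\cdot;1)$ is positive and analytic, and it vanishes at infinity. Its level sets are thus finite, and (A3) makes the variance positive. ∎

### A.3. Proof of Theorem 4.1

The matrix $N_0=R^{-1/2}T^{-1}$ is admissible and lies within $O_P(n^{-1/2})$ of $T^{-1}$. Since $\Delta(T^{-1})=0$ and $\varphi$ is uniformly Lipschitz, $\|\Delta(N_0)\|\prec n^{-1/2}$. Minimality and Lemma A.2(a) give

$$
\|\hat\Delta(\hat N)\|+\|\Delta(\hat N)\|\prec n^{-1/2}.\tag{A.2}
$$

By Lemma A.3, all but the largest entry of column $j$ of $\hat N$ are $O_\prec(n^{-(\alpha_j-1)/2})$. Since $\|\hat N^{-1}\|\le K$, the largest entries lie in distinct rows. The stated bound follows from

$$
\ell_{kj}=(a_k/a_j)\,|\hat N_{kj}/\hat N_{kk}|.\tag{A.3}
$$

The last assertion follows from $1/\alpha+(\alpha-1)/2\ge\sqrt2-1/2$. ∎

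### A.4. Expansions at the minimizer

Assume (A0)–(A2) and write $N=\hat N$. The criterion is invariant under permutations and sign changes of the rows, so we may suppose that $c\le N_{ll}\le K$. Put

$$
d_l=n^{-1/2}+\max_{i\ne l}|N_{il}|.
$$

We have just shown that

$$
v_ld_l\prec n^{-1/2},\qquad d_l\prec n^{-\gamma}.\tag{A.4}
$$

For $j\ne k$, the $(j,k)$ entry of (A.1) gives

$$
N_{jj}N_{jk}+N_{kj}N_{kk}\prec n^{-1/2}+d_jd_k,\qquad\text{and so}\qquad N_{jk}\prec d_j.\tag{A.5}
$$

Thus $d_j$ controls row $j$ as well as column $j$. We will often use the identity

$$
v_lh^{\alpha_l-1}=n^{-1/2}(\sqrt n\,h)^{\alpha_l-1}.\tag{A.6}
$$

For $h\ge n^{-1/2}$, this quantity is at least $n^{-1/2}$ and is nondecreasing in $\alpha_l$.

Put $u=N^Tt$ and $x_l=N_{ll}t_l$, and define

$$
\Phi=\prod_l\varphi_l(x_l),\qquad\Phi_l=\prod_{i\ne l}\varphi_i(x_i),\qquad e_l=\varphi_l(u_l)-\varphi_l(x_l).
$$

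The $\varphi_l$ are real and even, so $\Phi$ and $\Phi_l$ are even in every variable. Lemma A.1 gives $e_l\prec v_ld_l\prec n^{-1/2}$. Hence

$$
\varphi(N^Tt)=\Phi+\sum_l\Phi_le_l+O_\prec(n^{-1}).\tag{A.7}
$$

Write $u_l=x_l+y$, where $y\prec d_l$ does not involve $t_l$. The part of $e_l$ that is even in $t_l$ equals

$$
\tfrac12\{\varphi_l(x_l+y)+\varphi_l(x_l-y)\}-\varphi_l(x_l)\prec v_ld_l^{\alpha_l}.\tag{A.8}
$$

Fix $j\ne k$. Let $N(\omega)$ be obtained by replacing the rows $\nu_j$ and $\nu_k$ with $\nu_j\cos\omega-\nu_k\sin\omega$ and $\nu_j\sin\omega+\nu_k\cos\omega$. This matrix is admissible. Put $D(\omega)=\partial_\omega\hat\Delta(N(\omega))$. Minimality gives

$$
\operatorname{Re}\langle\hat\Delta(N),D(0)\rangle=0.\tag{A.9}
$$

By Lemma A.2, $D(0)$ equals, up to $O_\prec(n^{-1/2})$,

$$
\nabla\varphi(u)^T(t_k\nu_j-t_j\nu_k)-t_k\nabla\varphi(t_k\nu_k)^T\nu_j\prod_{i\ne k}\varphi(t_i\nu_i)+t_j\nabla\varphi(t_j\nu_j)^T\nu_k\prod_{i\ne j}\varphi(t_i\nu_i).
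$$

A term in which $\varphi_l'$ multiplies an off-diagonal entry of column $l$ is $O_\prec(n^{-1/2})$. In the undifferentiated factors, off-diagonal entries may be deleted with the same error. Therefore

$$
\begin{aligned}
D(0)={}&N_{jj}t_k\{\varphi_j'(u_j)\Phi_j-\varphi_j'(N_{kj}t_k)\Phi\}\\
&-N_{kk}t_j\{\varphi_k'(u_k)\Phi_k-\varphi_k'(N_{jk}t_j)\Phi\}+O_\prec(n^{-1/2}).
\end{aligned}\tag{A.10}
$$

The derivation of (A.10) used only $\|N\|\le K$ and $v_lN_{il}\prec n^{-1/2}$ for $i\ne l$.

### A.5. Proof of Theorem 4.2

By (A.3), it suffices to prove $d_l\prec n^{-\beta(\alpha_l)}$ for every $l$. For light sources this is (A.4). We proceed by induction through the remaining tail indices in decreasing order. Fix one of them, $\alpha$, and put

$$
v=n^{\alpha/2-1},\qquad\mathcal I=\{l:\alpha_l>\alpha\},\qquad d=\max\{d_l:\alpha_l\ge\alpha\}.
$$

Let $\alpha_j=\alpha$ and $k\ne j$. If $k\in\mathcal I$, then $N_{kj}\prec d_k\prec n^{-\beta(\alpha)}$ by (A.5) and induction. Suppose from now on that $k\notin\mathcal I$.

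Let $\Pi$ be the orthogonal projection onto functions that are odd in $t_j$ and even in each $t_l$, $l\in\mathcal I$. It is a signed average over sign changes, so it preserves $O_\prec$ bounds.

*Step 1: the derivative.* Put $\tilde u_k=\sum_{i\notin\mathcal I\cup\{j\}}N_{ik}t_i$, so that $u_k-\tilde u_k\prec d$ by (A.5). Define

$$
\begin{aligned}
D_1&=N_{jj}t_k\varphi_j'(x_j)\Phi_j-N_{kk}t_j\varphi_k'(\tilde u_k)\Phi_k,\\
D_0&=N_{jj}t_k\varphi_j'(x_j)\Phi_j-N_{kk}t_j\varphi_k'(x_k)\Phi_k.
\end{aligned}
$$

Then $\Pi D_1=D_1$ and $D_0\prec v$. Lemma A.1, (A.6) and (A.10) give

$$
D(0)=D_1+O_\prec(vd^{\alpha-1}),\qquad D_1=D_0+O_\prec(n^{-\gamma}v).
$$

By (A.2) and (A.9),

$$
\operatorname{Re}\langle\Pi\hat\Delta(N),D_1\rangle\prec n^{-1/2}vd^{\alpha-1}.\tag{A.11}
$$

We also have $v\prec\|D_0\|$. To see this, choose $\chi\in C_c^\infty(\mathbb R)$ with $\int s\chi(s)\,ds=0$ and $\int|s|^\alpha\chi'(s)\,ds\ne0$. Up to $O_\prec(v^2)$, the second term of $D_0$ is linear in $t_j$. Integration by parts gives

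$$
\int\chi(t_j)D_0\,dt_j=t_k\Phi_j\int\chi'(s)\{1-\varphi_j(N_{jj}s)\}\,ds+O_\prec(v^2).
$$

By (F3), the last integral has modulus at least $cp_j$. Since $\Phi_j\ge c$ near the origin, the claim follows.

*Step 2: the residual.* Changing the sign of $t_j$ moves both $N^Tt$ and $t_j\nu_j$ by $2t_j\nu_j$. Moreover,

$$
1-\varphi(2t_j\nu_j)\le\sum_l\{1-\varphi_l(2t_jN_{jl})\}\prec v.
$$

Lemma A.2(a) thus gives $\Pi\hat\Delta(N)=\Pi\Delta(N)+O_\prec(\sqrt{v/n})$. The function $\prod_i\varphi(t_i\nu_i)$ is even in $t_j$, so by (A.7),

$$
\Pi\Delta(N)=\sum_l\Phi_l\,\Pi e_l+O_\prec(n^{-1}).
$$

There are three kinds of terms.

- If $l\in\mathcal I$, then (A.8) and (A.4) give $\Pi e_l\prec n^{-1/2}d^{\alpha-1}$.
- If $l=j$, Taylor expansion gives $\Pi e_j=\varphi_j'(x_j)\sum_{i\notin\mathcal I\cup\{j\}}N_{ij}t_i+O_\prec(vd^\alpha)$.
- Otherwise, the mean value theorem in $t_j$ gives $\Pi e_l=N_{jl}t_j\varphi_l'(x_l)+O_\prec(d\,v_ld_l^{\alpha_l-1})$, and $v_l\le v$.

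Combining these estimates,

$$
\Pi\hat\Delta(N)=\sum_{l\notin\mathcal I\cup\{j\}}Q_l+O_\prec(\zeta),
$$

where

$$
Q_l=N_{lj}t_l\varphi_j'(x_j)\Phi_j+N_{jl}t_j\varphi_l'(x_l)\Phi_l\prec vd,\qquad
\zeta=n^{-\gamma}vd+n^{-1/2}d^{\alpha-1}+\sqrt{v/n}.
$$

*Step 3: conclusion.* The function $D_0$ is odd in $t_k$, while $Q_l$ is even in $t_k$ for $l\ne k$. By (A.5),

$$
Q_k=(N_{kj}/N_{jj})D_0+O_\prec(\zeta).
$$

Substituting in (A.11), we obtain $N_{kj}\|D_0\|^2\prec v\zeta$. Hence

$$
N_{kj}\prec\zeta/v=n^{-\gamma}d+n^{(1-\alpha)/2}d^{\alpha-1}+n^{-\alpha/4}.
$$

Taking the maximum over $j$ and $k$, and using the induction hypothesis,

$$
d\prec n^{-\beta(\alpha)}+n^{-\gamma}d+n^{(1-\alpha)/2}d^{\alpha-1}.
$$

The middle term is absorbed on the left. If the last term dominates, then $d^{2-\alpha}\prec n^{(1-\alpha)/2}$. In either case $d\prec n^{-\beta(\alpha)}$. ∎

### A.6. Proof of Theorem 5.1

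Write $\alpha=\alpha_j$, $v=v_j$ and $\beta=(\alpha-1)/(4-2\alpha)$. Take $\eta>0$ with $\beta+2\eta<1/2$, and put $\theta=n^{-\beta-\eta}$. We work on the event

$$
\mathcal E=\{|N_{kj}|\le\theta n^{-\eta}\}
$$

and compare $N$ with $N(\theta)$. Exponents $\gamma$ may depend on $\eta$. Define $N^\circ$, $\Phi_L$ and $\kappa_n$ as in Lemma A.4 with $s_l=N_{ll}$, which tends to one for $l\in L$ by (A.1).

*Step 1: the effect of the rotation.* Since $v_k\theta\le v\theta\le n^{-1/2}$, formula (A.10) holds at $N(\omega)$, uniformly in $0\le\omega\le\theta$. Its diagonal prefactors and the functions $\Phi,\Phi_j,\Phi_k$ may be frozen at $\omega=0$, with error $O_\prec(n^{-1/2})$.

The arguments of $\varphi_k'$ move by $O_\prec(\theta)$. The second line of (A.10) therefore changes by $O_\prec(v_k\theta^{\alpha_k-1}+n^{-1/2})$. By (A.6) and $\alpha_k<\alpha$, this is $O_\prec(n^{-\gamma}v\theta^{\alpha-1})$.

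For the first line, put $y=\sum_{i\in H}N_{ij}t_i$. The entries $N_{ij}$ with $i\in L$ are $O_\prec(n^{-1/2})$ by (A.5). On $\mathcal E$ we thus have

$$
u_j(\omega)=y+\omega N_{jj}t_k+O_\prec(n^{-\gamma}\theta),\qquad N_{kj}(\omega)=\omega N_{jj}+O_\prec(n^{-\gamma}\theta).
$$

Both $\Phi$ and $\Phi_j$ equal $\Phi_L+O_\prec(n^{-\gamma})$. It follows that

$$
D(\omega)-D(0)=N_{jj}t_k\Phi_L\{\varphi_j'(y+\omega N_{jj}t_k)-\varphi_j'(y)-\varphi_j'(\omega N_{jj}t_k)\}+O_\prec(n^{-\gamma}v\theta^{\alpha-1}).
$$

Integrate in $\omega$ and put $z=\theta N_{jj}t_k$. This gives

$$
\hat\Delta(N(\theta))-\hat\Delta(N)-\theta D(0)=\Phi_L\,r+O_\prec(n^{-\gamma}v\theta^\alpha),\tag{A.12}
$$

where

$$
r=\{\varphi_j(y+z)-\varphi_j(y)-z\varphi_j'(y)\}+\{1-\varphi_j(z)\}\prec v\theta^\alpha
$$

depends only on $t_H$.

Let $J=\int r\,d\lambda$. The second derivative of $b\mapsto\int\{\varphi_j(N_{jj}s+b)-1\}\lambda(ds)$ is

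$$
N_{jj}^{-2}\int\{\varphi_j(N_{jj}s+b)-1\}(s^2-1)\lambda(ds)\prec v(1+b^2).
$$

Integrating first in $t_j$, we see that the first bracket of $r$ contributes $O_\prec(v\theta^2)$ to $J$. The second bracket is nonnegative. By (F3), it equals $v\theta^\alpha n^{o(1)}$ for $1\le|t_k|\le2$. Hence

$$
J\ge v\theta^\alpha n^{-o(1)}.\tag{A.13}
$$

*Step 2: the light sources.* We claim that

$$
\int\hat\Delta(N)\,\Phi_L\,\lambda(dt_L)=\kappa_n+O_\prec(n^{-1/2-\gamma}).\tag{A.14}
$$

Since $\Delta(N^\circ)=0$, Lemma A.2(b) with $w=n^{-\gamma}$ gives

$$
\hat\Delta(N)=\Delta(N)+\hat\Delta(N^\circ)+O_\prec(n^{-1/2-\gamma}).
$$

Next, $\prod_i\varphi(t_i\nu_i)=\Phi+O_\prec(\sum_lv_ld_l^{\alpha_l})$. By (A.7),

$$
\Delta(N)=\sum_l\Phi_le_l+O_\prec(n^{-1/2-\gamma}).
$$

For $l\in H$, the proof of Theorem 4.2 gives $e_l\prec v_ln^{-\beta(\alpha_l)}\le n^{-1/2-\gamma}$. For $l\in L$, only the part of $e_l$ even in $t_l$ contributes to the integral, and it is $O_\prec(n^{-1})$ by (A.8). This proves (A.14).

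*Step 3: comparison.* Since $D(\omega)\prec v$,

$$
\|\hat\Delta(N(\theta))-\hat\Delta(N)\|^2\prec v^2\theta^2=n^{-1/2}v\theta^\alpha\,n^{-\eta(2-\alpha)}.
$$

Expand the square and use (A.2), (A.9), (A.12) and (A.14). The result is

$$
\|\hat\Delta(N(\theta))\|^2-\|\hat\Delta(N)\|^2=2\kappa_nJ+O_\prec(n^{-1/2-\gamma}v\theta^\alpha).
$$

The left side is nonnegative. In view of (A.13), for each $\epsilon>0$ the event $\mathcal E\cap\{\sqrt n\,\kappa_n<-\epsilon\}$ has probability tending to zero. Apply Lemma A.4, and let $\epsilon\to0$ and $K\to\infty$. We obtain

$$
\liminf_nP(|N_{kj}|>n^{-\beta-2\eta})\ge\tfrac12.
$$

Since $\eta$ can be arbitrarily small, (A.3) completes the proof. ∎

### A.7. Proof of Corollary 5.1

For $\alpha\ge\sqrt2$ we have $1/\alpha+\beta(\alpha)=1/\alpha+\alpha/4\ge1$. On $(1,\sqrt2]$ the derivative of $1/\alpha+\beta(\alpha)$ is $-\alpha^{-2}+\frac12(2-\alpha)^{-2}$. The minimum is therefore attained at $\alpha=4-2\sqrt2$, and it equals $(1+2\sqrt2)/4=1/\alpha_*$. Together with Theorem 4.2, this proves (a).

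If $\Theta>0$, a maximizing pair satisfies $\alpha_k<\alpha_j<\sqrt2$. By Theorem 5.1, $\ell_{kj}>1$ with asymptotic probability at least $1/2$. Suppose that, on this event, the normalized $\hat B$ is entrywise within $1/4$ of a signed permutation matrix with permutation $\pi$. Then $\pi(k)\ne k$ and $\prod_i|\hat B_{i\pi(i)}|\ge\prod_i|\hat B_{ii}|$.

This inequality is unaffected by column scaling, so it also holds for $\hat N$. There its left side tends to zero by (A.4), while its right side is bounded below. This contradiction proves (b).

For (c), take Student sources with $\alpha$ and $4-2\sqrt2$ degrees of freedom and $m-2$ uniform sources. ∎

### A.8. Proof of Theorem 5.2

Rescale the stable sources to have characteristic function $e^{-|u|^\alpha}$. For $j\in H$, take $a_j=a=n^{1/\alpha-1/2}$ and $v=n^{\alpha/2-1}$. Then

$$
\varphi_j(u)=e^{-v|u|^\alpha},\qquad 1/a\le v\le n^{-1/2}.
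$$

Fact (F1) still holds, and the sample means of the stable sources are $o_P(a)$. Hence (A.1) remains valid. So do parts (a) and (b) of Lemma A.2, whose proofs need only Hölder continuity of $\varphi$. The bound (A.2) also remains valid, because the stable factors of $\varphi$ are $1+O_\prec(v)$.

Suppose $\hat W$ is consistent, and order its rows accordingly. By (A.3), $\hat N_{HL}=o_P(v)$, and the off-diagonal entries of $\hat N_{LL}$ and $\hat N_{HH}$ are $o_P(1)$. After sign changes, (A.1) gives

$$
\hat N_{LL}=I+o_P(1),\qquad\hat N_{LH}=O_P(n^{-1/2}),\qquad\hat N_{HH}=T_{HH}^{-1}+o_P(1).
$$

Let $N^*$ agree with $\hat N$ on the $LL$ block and vanish elsewhere. Then $\Delta(\hat N)-\Delta(N^*)\prec v$, so $\|\Delta(N^*)\|\prec n^{-1/2}$. Lemma A.3, applied to the light sources alone, shows that the off-diagonal entries of $\hat N_{LL}$ are $O_\prec(n^{-1/2})$.

Put $F=\hat\Delta(N^*)$. This function depends only on $t_L$, and $\|F\|\prec n^{-1/2}$. Define $\Phi_L$ and $\kappa_n$ with $s_l=\hat N_{ll}$. Lemma A.2(b) with $w=1/n$, together with (A.7) and (A.8) for the light sources, gives

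$$
\langle F,\Phi_L\rangle=\kappa_n+O_\prec(n^{-1}).
$$

Let $N'$ be obtained from $\hat N$ by rotating the two rows in $H$ through a small fixed angle $\theta$. For $N\in\{\hat N,N'\}$, expand the light factors of $\Delta(N)$ to first order in $N_{HL}$ and the stable factors to first order in $v$. The block $N_{LH}$ is negligible because $\big||x+y|^\alpha-|x|^\alpha\big|\le|y|^\alpha$. Using Lemma A.2(b) with $w=v$, we get

$$
\hat\Delta(N)=F+V_N+v\Phi_LE_N+O_\prec(n^{-\gamma}v).
$$

Here $V_N$ is linear in $t_H$ with $\|V_N\|=o_P(v)$, and

$$
E_N=\sum_{j\in H}\Big\{\sum_{i\in H}|N_{ij}t_i|^\alpha-\Big|\sum_{i\in H}N_{ij}t_i\Big|^\alpha\Big\}.
$$

We have $\langle F,V_N\rangle=0$ and $\|E_{\hat N}\|=o_P(1)$. Also $\kappa_n=O_P(n^{-1/2})$ by Lemma A.4. Therefore

$$
\|\hat\Delta(N')\|^2-\|\hat\Delta(\hat N)\|^2=2v\kappa_n\int E_{N'}\,d\lambda+v^2\|\Phi_LE_{N'}\|^2+o_P(n^{-1/2}v).
$$

By rotation invariance of $\lambda$,

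$$
\int E_{N'}\,d\lambda=(\cos^\alpha\theta+\sin^\alpha\theta-1)\sum_{j\in H}\tau_j^{-\alpha}\int|s|^\alpha\lambda(ds)+o_P(1)\ge c\theta^\alpha+o_P(1).
$$

Moreover, $\|\Phi_LE_{N'}\|\le C\theta^\alpha+o_P(1)$. On $\{\sqrt n\,\kappa_n<-1\}$, the difference of the criteria is thus at most

$$
n^{-1/2}v\{-c\theta^\alpha+C\theta^{2\alpha}+o_P(1)\}.
$$

By Lemma A.4, this event has positive limiting probability. Taking $K$ large and then $\theta$ small contradicts the minimality of $\hat N$. ∎

### A.9. Proof of Theorem 6.1

The criterion in (3.2) is unchanged when rows are multiplied by positive constants. We therefore regard it as a function of the unit rows $b_1,\dots,b_m$ of the normalized matrix $WA$.

Corollary 6.1 of Bali, Boente, Tyler and Wang (2011) states that, for a weakly continuous scale functional, the empirical scale of $b^TS$ converges almost surely to $\sigma_R(b^TS)$, uniformly in $|b|=1$. The limit is continuous in $b$. It is positive because $b^TS$ is atomless. The empirical characteristic function of $S$ also converges almost surely, uniformly on compact sets.

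Hence the criterion converges uniformly on the product of $m$ unit spheres. Its limit $\tilde\rho$ is continuous and vanishes exactly when $b_1^TS,\dots,b_m^TS$ are independent.

In that case, the Darmois–Skitovich theorem shows that only the Gaussian source could occur in two of the forms. Comparing characteristic functions near zero excludes this too. The $m$ rows thus have disjoint supports, so the zeros of $\tilde\rho$ are exactly the signed permutation matrices.

It remains to exhibit a whitening matrix close to one of these zeros, as in Chen and Bickel (2005). Order the sources so that their sample standard deviations satisfy $\hat\sigma_1\ge\dots\ge\hat\sigma_m$. Let $U$ be the inverse of the lower triangular Cholesky factor of $R$. Then $B_0=U\operatorname{diag}(1/\hat\sigma_j)$ whitens the sources, and $U\to I$ in probability. For $j<k$,

$$
|(B_0)_{kj}/(B_0)_{kk}|\le|U_{kj}/U_{kk}|\to0.
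$$

The minimum in (3.2) therefore tends to zero in probability. Uniform convergence and compactness give the consistency of $\tilde W$. ∎

## References

Anderson, J., Goyal, N., Nandi, A. and Rademacher, L. (2015). Heavy-tailed independent component analysis. *Proc. 56th IEEE Symposium on Foundations of Computer Science*.

Bali, J. L., Boente, G., Tyler, D. E. and Wang, J.-L. (2011). Robust functional principal components: A projection-pursuit approach. *Ann. Statist.* **39** 2852–2882.

Bingham, N. H., Goldie, C. M. and Teugels, J. L. (1987). *Regular Variation*. Cambridge Univ. Press.

Chen, A. and Bickel, P. J. (2005). Consistent independent component analysis and prewhitening. *IEEE Trans. Signal Process.* **53** 3625–3632.

Comon, P. (1994). Independent component analysis, a new concept? *Signal Processing* **36** 287–314.

Davis, R. A. and Fernandes, L. Independent component analysis with heavy tails using distance covariance. Preprint.

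Eriksson, J. and Koivunen, V. (2003). Characteristic-function-based independent component analysis. *Signal Processing* **83** 2195–2208.

Feller, W. (1971). *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. Wiley.

Kagan, A. M., Linnik, Yu. V. and Rao, C. R. (1973). *Characterization Problems in Mathematical Statistics*. Wiley.

Kankainen, A. (1995). Consistent testing of total independence based on the empirical characteristic function. Ph.D. thesis, Univ. Jyväskylä.

Oja, H., Sirkiä, S. and Eriksson, J. (2006). Scatter matrices and independent component analysis. *Austrian J. Statist.* **35** 175–189.

Pfister, N., Bühlmann, P., Schölkopf, B. and Peters, J. (2018). Kernel-based tests for joint independence. *J. R. Stat. Soc. Ser. B* **80** 5–31.

Pitman, E. J. G. (1968). On the behaviour of the characteristic function of a probability distribution in the neighbourhood of the origin. *J. Austral. Math. Soc.* **8** 423–443.

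Samworth, R. J. and Yuan, M. (2012). Independent component analysis via nonparametric maximum likelihood estimation. *Ann. Statist.* **40** 2973–3002.

van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge Univ. Press.
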